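# THE OPTIMAL STRONG ORDER OF MILSTEIN-TYPE SCHEMES FOR SDEs WITH REFLECTION

Claude

*Autonomous unpublished manuscript*

An adaptive scheme is constructed for stochastic differential equations with oblique reflection in a smooth bounded domain. At expected cost $O(n)$, its $L^p$ error is $O(1/n)$ when it is built on the Milstein step, and $O(n^{-3/2})$ when it is built on the next Itô–Taylor step. Under a Lie bracket condition on the boundary, no algorithm using iterated integrals of bounded length improves on $n^{-3/2}$. For elliptic equations this condition is necessary and sufficient. In particular, the optimal order for reflected Brownian motion is exactly $3/2$ in every smooth bounded domain of dimension at least two.

**1. Introduction.** Let $D\subset\mathbb R^q$ be a bounded domain with $C^\infty$ boundary and inward normal $\nu$, and let $W$ be a $d$-dimensional Brownian motion. We study the pathwise approximation of $X_1$, where $x_0\in\bar D$ and

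$$X_t=x_0+\int_0^t a(X_s)\,dW_s+\int_0^t b(X_s)\,ds+\int_0^t\gamma(X_s)\,dL_s. \tag{1}$$

The process $X$ stays in $\bar D$. The local time $L$ is continuous, starts from $0$ and increases only when $X\in\partial D$. The coefficients belong to $C_b^\infty(\mathbb R^q)$, and throughout the paper

$$\gamma\cdot\nu>0\quad\text{and}\quad a^\top\nu\neq0\qquad\text{on }\partial D. \tag{2}$$

Then (1) has a unique strong solution [13]. Ellipticity is assumed only where stated.

Without reflection, Itô–Taylor schemes reach every strong order [11]. For equations driven by continuous semimartingales, Yan [20] gave conditions for the Milstein scheme to have rate $1/n$ and found its asymptotic error. Equation (1) is driven by $(W,t,L)$, but that theory does not apply, because $L$ is singular and is part of the unknown.

The usual strong error bounds for (1) have order at most $1/2$; see Lépingle [12], Pettersson [16], Słomiński [18] and, recently, [4]. On the half-line the problem is to find the minimum of $W$. There a uniform grid gives order $1/2$ [1] and no fixed grid does better [17], whereas adaptive evaluations give every order [3].

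In several dimensions, Giles and Ramanan [8] proposed a Milstein discretization whose step shrinks from $h$ to $h^2$ near the boundary. Similar step-size controls have been analyzed for discontinuous drifts [15, 21] and for exit times [9]. We know of no scheme for the general equation (1) with a proved order above one, and of no sharp lower bound for adaptive methods in a curved domain. In this paper we determine the optimal order.

DEFINITION. Let $S_{s,t}$ be the family of iterated integrals of $(t,W_t)$ over $[s,t]$ of length at most $m$. An *algorithm of depth $m$* asks successively for values $S_{s,t}$. Each interval, the decision to stop and the output $\hat X$ are measurable functions of the earlier answers and of an independent random seed. The *cost* is the number of questions. We write $\mathcal E_{m,p}(n)$ for the infimum of $\|\hat X-X_1\|_p$ over algorithms of depth $m$ with expected cost at most $n$.

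Depth one means point evaluations of $W$. For $w\in\mathbb R^d$ let $a_w$ be the vector field $a(\cdot)w$. The decisive condition at a point $x\in\partial D$ is:

(B) *For some $w$, the vector $a_w(x)$ is tangent to $\partial D$ and the Lie bracket $[\gamma,a_w](x)$ is not a multiple of $\gamma(x)$.*

Section 2 describes the scheme and proves a general error estimate. We then prove three bounds:

(i) $\mathcal E_{3,p}(n)\le Cn^{-3/2}$ for every equation (1), in Section 3;

(ii) $\mathcal E_{m,1}(n)\ge cn^{-3/2}$ for every $m$, if (B) holds at a point that $X$ visits, in Section 4;

(iii) $\mathcal E_{4,p}(n)\le C_\varepsilon n^{-2+\varepsilon}$ if (B) holds nowhere, in Section 5.

Section 6 contains examples, and four lemmas are collected in Section 7.

The exponent has a simple explanation. About $n$ time cells of length $n^{-2}$ meet the boundary. Each hides an integral $\int L\,dW$ of size $n^{-2}$, and these errors add up like independent variables. To attain this level the scheme must also look back and refine old minima, using the search of [3].

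Our lower bound resamples the noise, as do those of [5, 14, 6]. A splitting of a reflected diffusion into a scalar reflected part and an unreflected part, related to (3) below, appears in [10]. We count only Brownian information, not arithmetic. For noncommuting noise the iterated integrals are as hard to simulate as they are without reflection.

**2. Results on the error of the scheme.** We first move the problem to a half-space. Choose $\phi\in C_b^\infty$ with $D=\{\phi>0\}$, $\partial D=\{\phi=0\}$ and $\partial_\gamma\phi=1$ on $\partial D$. For a small $\rho_0>0$ put

$$\rho=\rho_0\tanh(\phi/\rho_0),\qquad \pi(x)=x-\rho(x)\gamma(x),\qquad\Phi=(\rho,\pi):\mathbb R^q\to\mathbb R^{1+q}.$$

The coordinates of $\mathbb R^{1+q}$ are numbered from $0$. On $\partial D$ we have $\partial_\gamma\Phi=\mathbf e:=(1,0,\dots,0)$.

Take $\chi\in C_b^\infty(\mathbb R)$ with $\chi(r)=r$ for $|r|\le\rho_0$ and $|\chi|\le2\rho_0$. For small $\rho_0$, the equation $x=y+\chi(r)\gamma(x)$ has a unique solution $\Pi(r,y)$, by contraction. Both $\Phi$ and $\Pi$ have bounded derivatives of all positive orders, and $\Pi\circ\Phi$ is the identity. Itô's formula and Skorokhod's lemma give

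$$\Phi(X_t)=Y_t+\mathbf eL_t,\qquad Y_t=\Phi(x_0)+\int_0^tA(X_s)\,dW_s+\int_0^tB(X_s)\,ds,\qquad L_t=\sup_{s\le t}(Y^0_s)^-, \tag{3}$$

with $A,B\in C_b^\infty$. Row $0$ of $A$ is $v:=a^\top\nabla\rho$. By (2) there is $c_0>0$ such that $|v|\ge2c_0$ on $\bar D\cap\{\rho\le2c_0\}$.

It follows from (3) that $X$ and $L$ move by $O(\sqrt\delta)$ in $L^p$ during a time $\delta$. By Gronwall's lemma, two solutions driven by the same $W$ satisfy $\|\sup_t|X_t-X'_t|\|_2\le C|X_0-X_0'|$.

Let $\xi^x$ solve the *free equation*, that is, (1) without its last term, starting from $x$. A one-step method $\Psi(x,\delta)$, which is a function of $x$ and $S_{0,\delta}$, has *order* $\kappa$ if for all $p$, all $x$ and all $\delta\le1$,

$$\|\Psi(x,\delta)-\xi^x_\delta\|_p\le C_p\delta^{\kappa+1/2},\qquad|\mathbb E[\Psi(x,\delta)-\xi_\delta^x]|\le C\delta^{\kappa+1}. \tag{4}$$

The Itô–Taylor steps of orders $\kappa=1$ (Milstein), $3/2$ and $2$ satisfy (4) with $m=2\kappa$; see [11], Chapters 5 and 10. We always assume $\kappa\ge1$.

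*The scheme.* Let $n$ be large, $h=1/n$, $t_0=0$ and $\hat Y_0=\Phi(x_0)$. At step $k$ put

$$K_k=\max_{l\le k}(\hat Y_l^0)^-,\qquad r_k=\hat Y_k^0+K_k,\qquad u_k=1+r_k/h,$$

$$\delta_k=\min\{h,\ h^2u_k^{3/2},\ 1-t_k\},\qquad t_{k+1}=t_k+\delta_k.$$

Choose an approximate local time $\hat L_k$ as described below, and put

$$\hat X_k=\Pi(\hat Y_k+\mathbf e\hat L_k),\qquad\hat Y_{k+1}=\hat Y_k+\Phi(\Psi_k)-\Phi(\hat X_k). \tag{5}$$

Here $\Psi_k$ is the step of $\Psi$ from $\hat X_k$ over the *cell* $[t_k,t_{k+1}]$. The scheme stops at the index $N\le n^2$ with $t_N=1$ and returns $\hat X_N$. Moving this point to a nearest point of $\bar D$ at most doubles the error.

With $v_i=v(\hat X_i)$, the depth of cell $i$ for frozen coefficients is

$$\mu_i=\max_{t_i\le t\le t_{i+1}}\bigl(-v_i\cdot(W_t-W_{t_i})\bigr).$$

In this section $\hat L_k$ may be any $\mathcal F_{t_k}$-measurable variable with

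$$K_k\le\hat L_k\le K_k\vee\max_{i<k}(\mu_i-\hat Y_i^0). \tag{6}$$

*Notation.* We write $\mathbb E_k$ and $\|\cdot\|_{p,k}$ for the expectation and the $L^p$ norm given $\mathcal F_{t_k}$. The statement $\zeta=O_k(x)$ means that $\|\zeta\|_{p,k}\le C_px$ for every $p$. The statement $\zeta\prec h^s$ means that $\|\zeta\|_p\le C_{p,\varepsilon}h^{s-\varepsilon}$ for every $p$ and every $\varepsilon>0$. Since $N\le n^2$, bounds $\zeta_k=O_k(h^s)$ imply $\max_k|\zeta_k|\prec h^s$.

On $[t_k,t_{k+1})$ let $\xi_t$ be the free solution started from $\hat X_k$ at time $t_k$. Put $\Delta_k=\Phi(\Psi_k)-\Phi(\xi_{t_{k+1}-})$ and

$$\bar Y_t=\Phi(x_0)+\int_0^tA(\xi_s)\,dW_s+\int_0^tB(\xi_s)\,ds+\sum_{t_{k+1}\le t}\Delta_k,\qquad\bar L_t=\sup_{s\le t}(\bar Y_s^0)^-.$$

Then $\bar Y_t=\hat Y_k+\Phi(\xi_t)-\Phi(\hat X_k)$ on $[t_k,t_{k+1})$. The true depth $\bar\mu_i=\sup_{t_i\le t<t_{i+1}}(\hat Y_i^0-\bar Y_t^0)$ satisfies $\bar\mu_i=\mu_i+O_i(\delta_i)$.

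When $u_i\ge2$ we have $r_i/\sqrt{\delta_i}\ge u_i^{1/4}/2$. Markov's inequality therefore shows that

$$\zeta=O_i(\sqrt{\delta_i})\quad\Longrightarrow\quad P(\zeta>r_i\mid\mathcal F_{t_i})\le C_lu_i^{-l}\ \text{ for every }l. \tag{7}$$

Put $\omega_i=|\bar\mu_i-\mu_i|\,\mathbf 1\{\mu_i\vee\bar\mu_i>r_i\}$ and $\omega=\max_i\omega_i$. By (7) and Hölder's inequality,

$$\omega_i=O_i(h^2),\qquad(\mu_i\vee\bar\mu_i-r_i)^+=O_i(h/u_i). \tag{8}$$

For $t\in[t_k,t_{k+1})$, and for $t=1$ with $k=N$, define

$$\beta_t=\omega+\max_{i\le k,\ i<N}(\mu_i-\hat Y_i^0-\hat L_k)^+.$$

We have $\bar L_{t_k}=K_k\vee\max_{i<k}(\bar\mu_i-\hat Y^0_i)$, and a cell with $\mu_i\vee\bar\mu_i\le r_i$ contributes neither to this maximum nor to (6). Comparing the cells one at a time gives

$$-\omega\le\bar L_{t_k}-\hat L_k\le\bar L_t-\hat L_k\le\beta_t. \tag{9}$$

THEOREM 2.1. *For every choice satisfying (6) and every $p\ge2$,*

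$$\|\hat X_N-X_1\|_p+\|\hat L_N-L_1\|_p\le Ch^\kappa+C\Bigl\|\beta_1^2+\int_0^1\beta_t^2\,dt\Bigr\|_{p/2}^{1/2}. \tag{10}$$

*Moreover, $\max_k|\hat X_k-X_{t_k}|\prec h$ and $\max_k|r_k-\rho(X_{t_k})|\prec h$.*

PROOF. Let $U_t=\sup_{s\le t}|\bar Y_s-Y_s|$, so that $|\bar L_t-L_t|\le U_t$. Take $t\in[t_k,t_{k+1})$, or $t=1$ and $k=N$. By (9) and the Lipschitz property of $\Pi$,

$$|\hat L_k-L_{t_k}|+|\hat X_k-X_{t_k}|+(L_t-L_{t_k})\le C(U_t+\beta_t). \tag{11}$$

For $t<1$ we also have

$$\Phi(\xi_t)-\Phi(X_t)=\Phi(\hat X_k)-\Phi(X_{t_k})+(\bar Y_t-Y_t)-(\hat Y_k-Y_{t_k})-\mathbf e(L_t-L_{t_k}).$$

Hence $|\xi_t-X_t|\le C(U_t+\beta_t)$.

By (4) and Taylor's formula for $\Phi$, we have $\Delta_k=O_k(\delta_k^{\kappa+1/2})$ and $|\mathbb E_k\Delta_k|\le C\delta_k^{\kappa+1}$. Lemma 7.1 bounds the maximal partial sum of the $\Delta_k$ by $Ch^\kappa$ in $L^p$. Burkholder's inequality now yields

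$$\|U_t\|_p^2\le C\int_0^t\|U_s\|_p^2\,ds+Ch^{2\kappa}+C\Bigl\|\int_0^1\beta_s^2\,ds\Bigr\|_{p/2}.$$

Gronwall's lemma and (11) prove (10).

Since $\hat Y_i^0+\hat L_k\ge r_i$ for $i\le k$, (8) gives $\sup_t\beta_t\prec h$. Thus $U_1\prec h$. The last two claims follow from (11) and from $0\le\bar L_{t_k}-K_k\le\max_i(\bar\mu_i-r_i)^+$. □

Call step $k$ *degenerate* if $r_k\le c_0$ and $|v_k|<c_0$. By Theorem 2.1 and the choice of $c_0$,

$$P(\text{some step is degenerate})\le C_ln^{-l}\qquad\text{for every }l. \tag{12}$$

We shall also use the relations

$$\eta_k:=\hat Y_{k+1}^0-\hat Y_k^0=v_k\cdot(W_{t_{k+1}}-W_{t_k})+O_k(\delta_k),\qquad r_{k+1}=(r_k+\eta_k)^+. \tag{13}$$

THEOREM 2.2. *For every choice satisfying (6) and every $p\geq1$, we have $\|N\|_p\le C_pn$.*

PROOF. Let $\psi$ be the convex $C^1$ function that vanishes on $(-\infty,0]$ and has $\psi''(r)=h^{-1}(1+r/h)^{-3/2}$ for $r>0$. Then $0\le\psi'\le2$. By (13),

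$$Q_k:=\psi(r_{k+1})-\psi(r_k)-\psi'(r_k)\eta_k\ge0.$$

We have $\sum_kQ_k\le4\max_k|\hat Y_k^0|+|\sum_k\psi'(r_k)\eta_k|$. Lemma 7.1 gives $\|\sum_kQ_k\|_p\le C$, and then $\|\sum_k\mathbb E_kQ_k\|_p\le C$.

Call step $k$ *short* if $\delta_k=h^2u_k^{3/2}$. In that case $r_k\le h^{1/3}\le c_0$. If such a step is not degenerate, then $\eta_k\ge c_0\sqrt{\delta_k}/2$ with conditional probability at least $1/5$, by (13). Since $\sqrt{\delta_k}\le hu_k$, on this event $Q_k\ge c\delta_kh^{-1}u_k^{-3/2}=ch$. The number of nondegenerate short steps is therefore at most $Cn\sum_k\mathbb E_kQ_k$.

At most $n+1$ steps are not short. Degenerate steps are handled by (12) and $N\le n^2$. □

Thus the simplest choice, $\hat L_k=K_k$, already gives every order below one, uniformly on the grid and at linear cost.

**3. Schemes of order 3/2.** Fix $p\ge2$. Let $\mu_{ij}\le\mu_i$ be the approximation of $\mu_i$ obtained from $2^j$ evaluations of $W$ in cell $i$ by Lemma 7.2, with $R=10$. By scaling,

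$$\|\mu_i-\mu_{ij}\|_{p,i}\le C\sqrt{\delta_i}\,2^{-10j}. \tag{14}$$

Computing accurate values in every cell would be too expensive. We spend more on a cell only while it remains close to the running minimum.

Let $J=\lfloor\frac19\log_2n\rfloor$ and $1\le j\le J$. The pair $(i,j)$ is *examined* at the first step $k>i$ such that

$$k=N\qquad\text{or}\qquad t_{k+1}-t_{i+1}>256^jh^2.$$

At that step it is *searched*, meaning that $\mu_{ij}$ is computed, if

$$\hat Y_i^0+K_k\le2^jh.$$

Let $\hat L_k$ be the maximum of $K_k$ and of the numbers $\mu_{ij}-\hat Y_i^0$ over the pairs searched up to and including step $k$. This is well defined because $t_{k+1}$ is known before $\hat L_k$ is needed, and it satisfies (6).

THEOREM 3.1. *If $\Psi$ has order $\kappa\ge1$, this scheme has expected cost at most $Cn$, and*

$$\|\hat X_N-X_1\|_p+\|\hat L_N-L_1\|_p\le Cn^{-\min(\kappa,\,3/2)}.$$

*In particular, $\mathcal E_{2,p}(n)\le C/n$ and $\mathcal E_{3,p}(n)\le Cn^{-3/2}$.*

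PROOF. Put $\epsilon_{i0}=(\mu_i-r_i)^+$ and, for $j\ge1$,

$$\epsilon_{ij}=\bigl(\mu_i-(r_i\vee2^jh)\bigr)^++(\mu_i-\mu_{ij})\mathbf 1\{r_i\le2^jh\}.$$

Let $j(i,k)$ be the largest $j$ such that $(i,j)$ has been examined by step $k$, or $0$ if there is none. We claim that

$$(\mu_i-\hat Y_i^0-\hat L_k)^+\le\epsilon_{i,j(i,k)}. \tag{15}$$

Indeed, $\hat Y_i^0+\hat L_k\ge r_i$ in all cases. If $(i,j)$ was examined but not searched, then also $\hat Y_i^0+\hat L_k>2^jh$. If it was searched, then $r_i\le2^jh$ and $\hat Y_i^0+\hat L_k\ge\mu_{ij}$.

Next we show that

$$\|\epsilon_{ij}\|_{p,i}\le C2^{-9j}h. \tag{16}$$

For $j=0$ this is part of (8). For $j\ge1$ put $z=u_i\vee2^j$. Then $r_i\vee2^jh\ge hz/2$ and $\mu_i=O_i(hz^{3/4})$. The inequality $(\mu-x)^+\le\mu^{40}/x^{39}$ shows that the first term of $\epsilon_{ij}$ is $O_i(hz^{-9})$. The second term vanishes unless $\sqrt{\delta_i}\le h2^{3(j+1)/4}$, so (14) applies to it.

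Fix $i$ and $j<J$. The cells $k>i$ with $j(i,k)=j$ have total length at most $256^{j+1}h^2$. Also $j(i,N)=J$. Hence (15) gives $\beta_1^2+\int_0^1\beta_t^2\,dt\le4\sum_i\zeta_i$, where

$$\zeta_i=\omega_i^2+\delta_i\epsilon_{i0}^2+\sum_{j=0}^{J-1}256^{j+1}h^2\epsilon_{ij}^2+\epsilon_{iJ}^2.$$

The variable $\zeta_i$ is $\mathcal F_{t_{i+1}}$-measurable. By (8), (16) and $2^{-9J}\le2^9h$, we have $\|\zeta_i\|_{p/2,i}\le Ch^4$. Lemma 7.1 and Theorem 2.2 then give

$$\Bigl\|\sum_i\zeta_i\Bigr\|_{p/2}\le Ch^4\|N\|_{p/2}\le Ch^3.$$

The error bound follows from (10).

It remains to bound the cost. The steps require $N$ questions. If $(i,j)$ is examined at step $N$, then $1-t_{i+1}\le256^jh^2$, which holds for at most $256^j+2$ indices $i$. These searches cost at most $C2^{9J}\le Cn$.

By Lemma 7.3, the earlier searches on the event that no step is degenerate have expected cost at most

$$C\,\mathbb EN\sum_j2^j8^{-j/2}\le Cn.$$

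The total cost never exceeds $Cn^3$, so by (12) the remaining event is negligible. □

**4. Equations with a transversal bracket.** We say that $x^*\in\partial D$ is *visited* if $\mathbb E\int_{1-\tau}^1\mathbf 1_O(X_s)\,dL_s>0$ for every neighborhood $O$ of $x^*$ and every $\tau\in(0,1)$.

On $\partial D$ the kernel of $\nabla\pi=I-\gamma(\nabla\rho)^\top$ is $\mathbb R\gamma$, and $\partial_\gamma\pi=0$. Therefore, for $x\in\partial D$ and $w\perp v(x)$, which is to say for $a_w(x)$ tangent,

$$\partial_\gamma\partial_{a_w}\pi(x)=\nabla\pi(x)\,[\gamma,a_w](x). \tag{17}$$

Condition (B) says that this vector is nonzero for some such $w$.

THEOREM 4.1. *Suppose that (B) holds at a visited point. Then for every $m$ there is $c>0$ such that $\mathcal E_{m,1}(n)\ge cn^{-3/2}$ for all $n\ge1$.*

PROOF. We may assume $m\ge3$, and we include the random seed in $\mathcal F_0$. Fix an algorithm with expected cost at most $n$ and output $\hat X$. We first treat the $L^2$ error, which we may assume finite.

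Let $x^*$ be the given point. By (17), there is a coordinate $f$ of $\pi$ such that $g:=\partial_\gamma(a^\top\nabla f)$ is not parallel to $v$ at $x^*$. Let $g^\perp$ be the component of $g$ orthogonal to $v$. Fix a ball $O$ centered at $x^*$ on which $|g^\perp|$ and $|v|$ are bounded below. Put $F=f(X_1)$ and $\hat F=f(\hat X)$.

We shall choose a small $\tau$ and then a large integer $\lambda$. Constants without a subscript $\tau$ depend on neither. In this proof $\delta=(\lambda n)^{-2}\le\tau$ and $t_i=i\delta$, and $i$ ranges over the indices with $1-\tau\le t_i<1$. Let

$$\Omega_i=\{X_{t_i}\in O,\ \rho(X_{t_i})\le C_0\sqrt\delta\},\qquad M=\sum_iP(\Omega_i).$$

*Step 1: there are many boundary cells.* Let $O'$ be a smaller closed ball centered at $x^*$, and let $\sigma_i$ be the first time after $t_{i-1}$ at which $X\in O'\cap\partial D$. From time $\sigma_i$, both $X$ and $L$ move by $O(\sqrt\delta)$ before $t_i$. Hence

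$$\mathbb E\int_{t_{i-1}}^{t_i}\mathbf 1_{O'}(X_s)\,dL_s\le C\sqrt\delta\,P(\sigma_i\le t_i).$$

For the same reason, $P(\Omega_i)\ge\frac12P(\sigma_i\le t_i)$ if $C_0$ is a large constant and $\delta$ is small. Since $x^*$ is visited, summing over $i$ gives, for all large $\lambda$,

$$M\ge c_\tau\delta^{-1/2}=c_\tau\lambda n. \tag{18}$$

*Step 2: the hidden integral.* Work on $\Omega_i$, with $x=X_{t_i}$, and put

$$\ell_t=\sup_{t_i\le s\le t}\bigl(\rho(x)+v(x)\cdot(W_s-W_{t_i})\bigr)^-.$$

By (3), $L_t-L_{t_i}=\ell_t+O_i(\delta)$ on the cell. Thus

$$X_t=x+a(x)(W_t-W_{t_i})+\gamma(x)\ell_t+O_i(\delta). \tag{19}$$

The Itô formula for $f(X)$ has no local time term. Inserting (19) into it gives

$$f(X_{t_{i+1}})=P_i+G_i+O_i(\delta^{3/2}),\qquad G_i=g(x)\cdot\int_{t_i}^{t_{i+1}}\ell_t\,dW_t, \tag{20}$$

where $P_i$ is a function of $x$ and $S_{t_i,t_{i+1}}$. Put $G_i=0$ outside $\Omega_i$.

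Let $\mathcal H_i$ be generated by $\mathcal F_{t_i}$, by $S_{t_i,t_{i+1}}$, by the increments of $W$ after $t_{i+1}$ and, on $\Omega_i$, by the components of $W$ on the cell that are orthogonal to $g^\perp(x)$. Put $\zeta_i=G_i-\mathbb E[G_i\mid\mathcal H_i]$. This variable is $\mathcal F_{t_{i+1}}$-measurable and is $O_i(\delta)$.

Rotate $W$ so that its first two coordinates are along $v(x)$ and $g^\perp(x)$, and rescale time. Lemma 7.4 gives, on $\Omega_i$,

$$\mathbb E_i\zeta_i^2=\delta^2|g^\perp(x)|^2|v(x)|^2\,\vartheta\Bigl(\frac{\rho(x)}{|v(x)|\sqrt\delta}\Bigr)\ge c_1\delta^2. \tag{21}$$

*Step 3: the integral affects $F$.* Let $\tilde W$ be a copy of $W$ that is conditionally independent of $W$ given $\mathcal H_i$. We mark the corresponding variables with a tilde. The two paths agree outside cell $i$, and on $\Omega_i$ they have the same $P_i$ and the same $\ell$. By (19) and (20),

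$$X_{t_{i+1}}-\tilde X_{t_{i+1}}=O_i(\delta),\qquad f(X_{t_{i+1}})-f(\tilde X_{t_{i+1}})=\zeta_i-\tilde\zeta_i+O_i(\delta^{3/2}).$$

After $t_{i+1}$ the two solutions are driven by the same increments, which are independent of both pasts. So their distance stays $O(\delta)$ in conditional $L^2$. Less than time $\tau$ remains, and the equation for $f(X)$ has Lipschitz coefficients and no local time. Hence, on $\Omega_i$,

$$\|F-\tilde F-(\zeta_i-\tilde\zeta_i)\|_{2,i}\le C\sqrt\tau\,\delta. \tag{22}$$

*Step 4: a test variable.* Let $I_i$ be the indicator of the event that no interval asked for by the algorithm has an endpoint in $(t_i,t_{i+1})$. Then $\sum_i\mathbb E(1-I_i)\le2n$.

By Chen's identity, the algorithm can be run from the information in $\mathcal H_i$ until it first asks for such an endpoint. So $I_i$, and the product of $I_i$ with any function of the run, are $\mathcal H_i$-measurable. In particular, $\hat FI_i$ is $\mathcal H_i$-measurable, and $\zeta_iI_iI_j$ is $\mathcal H_j$-measurable for $i<j$. The variable $Z=\sum_i\zeta_iI_i$ therefore satisfies

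$$\mathbb E[\hat FZ]=0,\qquad\mathbb EZ^2=\sum_i\mathbb E[\zeta_i^2I_i]\le C\delta^2M.$$

By conditional independence and (22),

$$\mathbb E[F\zeta_iI_i]=\tfrac12\mathbb E[(F-\tilde F)(\zeta_i-\tilde\zeta_i)I_i]\ge\mathbb E[\zeta_i^2I_i]-C\sqrt\tau\,\delta^2P(\Omega_i).$$

Cauchy's inequality gives $\sum_i\mathbb E[\zeta_i^2(1-I_i)]\le C\delta^2\sqrt{Mn}$. Together with (21), this yields

$$\mathbb E[(F-\hat F)Z]\ge\delta^2M\bigl(c_1-C\sqrt\tau-C\sqrt{n/M}\bigr).$$

Choose $\tau$, and then $\lambda$ by (18), so that the last factor is at least $c_1/2$. It follows that $\|F-\hat F\|_2\ge c\delta\sqrt M\ge c'n^{-3/2}$. Since $f$ is Lipschitz, $\mathcal E_{m,2}(n)\ge cn^{-3/2}$.

*Step 5: the $L^1$ error.* Run both the given algorithm and the scheme of Theorem 3.1 with $p=4$ and $\kappa=3/2$. The total expected cost is at most $Cn$. Let $V$ be the difference between $X_1$ and its conditional expectation given the seed and all the answers. Then

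$$\|V\|_2\ge cn^{-3/2},\qquad\|V\|_4\le Cn^{-3/2},\qquad\|V\|_1\le2\|X_1-\hat X\|_1.$$

Hölder's inequality $\|V\|_2^3\le\|V\|_1\|V\|_4^2$ completes the proof. □

**5. Equations without a transversal bracket.** When (B) fails, the barrier can be crossed. We do not determine the exact order in this case.

THEOREM 5.1. *If (B) fails at every point of $\partial D$, then $\mathcal E_{4,p}(n)\le C_{p,\varepsilon}n^{-2+\varepsilon}$ for all $p\ge2$ and $\varepsilon>0$.*

PROOF. Let $A'$ consist of rows $1,\dots,q$ of $A$. By (17), $\partial_\gamma A'=\alpha v^\top$ on $\partial D$ for a smooth vector field $\alpha$. This field does not depend on $\rho_0$, because the derivatives of $\rho$ up to order two on $\partial D$ do not. Extend it to a field in $C_b^\infty$.

Replace $\pi$ by $\pi-\rho^2\alpha/2$, and define $\Pi$ by the equation $x=y+\chi(r)\gamma(x)+\chi(r)^2\alpha(x)/2$, with $\rho_0$ small. Section 2 applies without change, and now $\partial_\gamma A'=0$ on $\partial D$. Since $\partial_{\mathbf e}\Pi=\gamma\circ\Pi$ on $\Phi(\partial D)$, Taylor's formula gives, for $x\in\bar D$ and $\ell\ge0$,

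$$|A'(\Pi(\Phi(x)-\mathbf e\ell))-A'(x)|\le C(\ell\wedge1)(\rho(x)+\ell). \tag{23}$$

Use the step of order $\kappa=2$. Search every cell as soon as it is completed, with $\lceil n^\varepsilon\rceil$ evaluations and $R=3/\varepsilon$ in Lemma 7.2, and form $\hat L_k$ from $K_k$ and these values as before. The expected cost is $O(n^{1+\varepsilon})$. By (8) and the comparison leading to (9), the variable $\beta^*=\max_k|\bar L_{t_k}-\hat L_k|$ satisfies $\|\beta^*\|_p\le Ch^{2-\varepsilon}$.

For $t\in[t_k,t_{k+1})$ put

$$V_t=\sup_{s\le t}|\bar Y_s+\mathbf e\bar L_s-\Phi(X_s)|,\qquad\ell_t=\bar L_t-\bar L_{t_k},\qquad o_k=\mathbf 1\{\bar\mu_k>r_k\}\sup_{t_k\le s<t_{k+1}}|\bar Y_s^0-\hat Y_k^0|.$$

Then $\ell_t\le o_k$, and $\ell_t>0$ implies $\rho(X_t)\le V_t+2o_k$. By (7), $o_k=O_k(h)$ and $\delta_ko_k=O_k(h^3)$. In particular, $\int_0^1\ell_t\,dt\prec h^2$ by Theorem 2.2.

Since $|\Phi(\hat X_k)-\hat Y_k-\mathbf e\bar L_{t_k}|\le C(V_t+\beta^*)$, we have

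$$|\xi_t-\Pi(\Phi(X_t)-\mathbf e\ell_t)|\le C(V_t+\beta^*). \tag{24}$$

Define the martingale

$$H_t=\int_0^t\bigl[v(\Pi(\Phi(X_s)-\mathbf e\ell_s))-v(X_s)\bigr]\cdot dW_s.$$

Its integrand is bounded by $C(\ell_s\wedge1)$, so $H^*:=\sup_t|H_t|\prec h$. By (23) and (24), the integrand of the stochastic integral in $\bar Y-Y-\mathbf eH$ is at most $C(V_t+\beta^*+o_k^2)$. The drift is at most $C(V_t+\beta^*+\ell_t)$. As in Theorem 2.1, we obtain

$$\Bigl\|\sup_{s\le t}|\bar Y_s-Y_s-\mathbf eH_s|\Bigr\|_p^2\le C\int_0^t\|V_s\|_p^2\,ds+Ch^{4-2\varepsilon}. \tag{25}$$

It remains to show that reflection removes most of $H$. Let $\Gamma(y)_t=\sup_{0-\le s\le t}(y_t-y_s)$, with $y_{0-}=0$, be the Skorokhod map. In the suprema defining $\Gamma(\bar Y^0)_t$ and $\Gamma(\bar Y^0-H)_t$, we may discard the times $s$ with $-\bar Y_s^0<\bar L_t-3H^*$. Hence

$$\sup_t|\Gamma(\bar Y^0)_t-\Gamma(\bar Y^0-H)_t|\le\sup\{|H_t-H_s|:\ s\le t,\ \bar L_t-\bar L_s\le3H^*\}. \tag{26}$$

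Consider an interval $[s,t]$ as on the right side. At most two cells meet it without being contained in it. So, uniformly over these intervals,

$$\langle H\rangle_t-\langle H\rangle_s\le C\max_k(\delta_ko_k)\,\bigl(3H^*+2\max_ko_k\bigr)\prec h^4.$$

The process $H$ is a time-changed Brownian motion with a bounded clock, and Brownian Hölder norms of any exponent below $1/2$ have all moments. Therefore (26) is $\prec h^2$.

Finally, $\Gamma$ is $2$-Lipschitz for the supremum norm, $\Gamma(Y^0)=\rho(X)$ and $\Gamma(\bar Y^0)=\bar Y^0+\bar L$. Thus (25), (26) and Gronwall's lemma give $\|V_1\|_p\le Ch^{2-\varepsilon}$. Since $|\hat X_N-X_1|\le C(V_1+\beta^*)$ and $\varepsilon$ is arbitrary, the theorem follows. □

For elliptic equations the three bounds combine into a characterization.

THEOREM 5.2. *Assume that $aa^\top$ is invertible on $\bar D$. The following statements are equivalent:*

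(a) *Condition (B) holds at some point of $\partial D$.*

(b) *For all $m\ge3$ and $p\in[1,\infty)$, the sequence $n^{3/2}\mathcal E_{m,p}(n)$ is bounded above and bounded away from zero.*

(c) *For some $s<2$, the sequence $n^s\mathcal E_{4,1}(n)$ is unbounded.*

PROOF. Clearly (b) implies (c), and (c) implies (a) by Theorem 5.1. That (a) implies (b) follows from Theorems 3.1 and 4.1, once we check that every $x^*\in\partial D$ is visited.

Fix $\tau$ and an open neighborhood $O$ of $x^*$. Since $\rho(X_s)\ge Y_s^0$, (2) gives $P(X_s\in D)>0$ for small $s>0$. Start the free equation from such a point. By the support theorem [19], with positive probability its solution stays in $D$ until after time $1-\tau$, leaves $\bar D$ before time $1$, and meets $\partial D$ only in $O$.

The process $X$ agrees with this solution until $L$ next increases. On the event just described, this happens at a time in $(1-\tau,1)$ at which $X\in O$. □

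**6. Examples.** Suppose first that $q=d\ge2$ and that $a$ is a constant invertible matrix. Then $[\gamma,a_w]=-\partial_{aw}\gamma$. If (B) failed everywhere, the direction of $\gamma$ would be constant on each component of $\partial D$. Take a nonzero linear form that vanishes on this direction. At a point where it is maximal on the component, we would have $\gamma\cdot\nu=0$, contrary to (2). So (B) holds somewhere, for every domain, drift and reflection field.

In this case the step of order $3/2$ is

$$\Psi(x,\delta)=x+aW_\delta+b(x)\delta+\nabla b(x)\,a\int_0^\delta W_s\,ds+\tfrac12\mathcal Lb(x)\,\delta^2,$$

where $\mathcal L$ is the generator of the free equation. All the data, including those needed for the searches, can be generated by Gaussian conditioning. The optimal order $3/2$ is thus attained by a scheme that can be simulated exactly. This covers reflected Langevin diffusions.

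For reflected Brownian motion, the step $\Psi(x,\delta)=x+W_\delta$ is exact and has depth one. Hence, in every smooth bounded domain of dimension at least two,

$$cn^{-3/2}\le\mathcal E_{m,p}(n)\le Cn^{-3/2}\qquad\text{for all }m\ge1,\ p\in[1,\infty).$$

Point evaluations are already optimal here, and Lévy areas do not improve the order. For normal reflection, (B) says that the boundary has nonzero curvature at $x$. This accounts for the contrast with the half-line, where every order is possible [3].

If the columns of $a$ commute, the Milstein step needs only increments of $W$. Theorem 3.1 then gives order one from point evaluations, with no commutation condition on $\gamma$. If $q=1$ or $d=1$, then (B) never holds, and Theorem 5.1 gives every order below two.

**7. Some lemmas.** The first two lemmas are known results.

LEMMA 7.1. *Let $\zeta_k\ge0$ be $\mathcal F_{t_{k+1}}$-measurable, and let $s\ge1$. Then*

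$$\Bigl\|\sum_k\mathbb E_k\zeta_k\Bigr\|_s\le C_s\Bigl\|\sum_k\zeta_k\Bigr\|_s,\qquad\Bigl\|\sum_k\zeta_k\Bigr\|_s\le C_s\Bigl\|\sum_k\|\zeta_k\|_{s,k}\Bigr\|_s.$$

*If $\theta_k$ is $\mathcal F_{t_{k+1}}$-measurable, $\theta_k=O_k(x\sqrt{\delta_k})$ and $|\mathbb E_k\theta_k|\le Cx\delta_k$ for a constant $x$, then $\|\max_l|\sum_{k<l}\theta_k|\|_p\le C_px$.*

PROOF. The first inequality is in [2]. So is the inequality

$$\mathbb E\Bigl(\sum_k\zeta_k\Bigr)^s\le C_s\,\mathbb E\Bigl(\sum_k\mathbb E_k\zeta_k\Bigr)^s+C_s\,\mathbb E\max_k\zeta_k^s,$$

which implies the second. For the last claim, apply Burkholder's inequality to the martingale part. Then use the second inequality for its square function, together with $\sum_k\delta_k=1$. □

LEMMA 7.2 ([3], Theorem 1). *For all $p,R\ge1$ there are a constant $C$ and a rule for choosing evaluation sites successively with the following property. For a standard Brownian motion on $[0,1]$ and every $k\ge1$, the largest of $0$ and the first $k$ observed values differs from the maximum of the path by at most $Ck^{-R}$ in $L^p$.*

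LEMMA 7.3. *In the scheme of Section 3, let $E_{ij}$ be the event that no step is degenerate and $(i,j)$ is searched at a step $k<N$. Then $P(E_{ij}\mid\mathcal F_{t_i})\le C8^{-j/2}$ on $\{i<N\}$.*

PROOF. We may assume that $j$ is large. Put $z=16^jh$, so that $z\le n^{-5/9}$, and put $\Sigma_l=\hat Y_l^0-\hat Y_i^0+2^{j+1}h$ for $l\ge i$. Let $T$ be the first $l\ge i$ at which one of the following holds:

$$\hat Y_i^0+K_l>2^jh,\qquad\Sigma_l\ge z,\qquad\text{step }l\text{ is degenerate},\qquad l=N.$$

For $i\le l<T$ we have $r_l+2^jh\le\Sigma_l<z$. Hence $|v_l|\ge c_0$ and $\sqrt{\delta_l}\le h^{1/4}\Sigma_l^{3/4}\le2^{-j/4}\Sigma_l$.

The inequality $\sqrt{(1+x)^+}\le1+x/2-x^2/8+|x|^3$ holds for all real $x$. Combining it with (13), we get, for $j$ and $n$ large,

$$\mathbb E_l\sqrt{\Sigma_{l+1}^+}-\sqrt{\Sigma_l}\le\delta_l\Sigma_l^{-3/2}\bigl(Cz-c+C2^{-j/4}\bigr)\le-c'\delta_lz^{-3/2}.$$

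Optional stopping gives

$$P(\Sigma_T\ge z\mid\mathcal F_{t_i})\le(\Sigma_i/z)^{1/2},\qquad\mathbb E_i(t_T-t_i)\le C\Sigma_i^{1/2}z^{3/2}.$$

On $E_{ij}$, either $\Sigma_T\ge z$ or $T>k$. In the second case $t_T-t_i>256^jh^2=z^2$. Since $\Sigma_i/z=2\cdot8^{-j}$, Markov's inequality finishes the proof. □

LEMMA 7.4. *Let $d\ge2$ and $y\ge0$. Put $\ell_t=\sup_{s\le t}(y+W_s^1)^-$ and $G=\int_0^1\ell_t\,dW_t^2$. Let $\mathcal H$ be generated by $S_{0,1}$ and by the paths $W^j$, $j\ne2$. Then*

$$\vartheta(y)=\mathbb E\bigl(G-\mathbb E[G\mid\mathcal H]\bigr)^2$$

*is continuous and strictly positive on $[0,\infty)$.*

PROOF. The map $y\mapsto G$ is Lipschitz in $L^2$, which gives continuity. Suppose that $\vartheta(y)=0$, so that $G$ is $\mathcal H$-measurable.

We use Stratonovich integrals and regard $S_{s,t}$ as an invertible element of the truncated tensor algebra. Let $\mathbf w$ be the letter of $W^2$. Almost surely, the iterated integrals of the dyadic linear interpolations of $W$ converge to $S_{s,t}$ uniformly in $s$ and $t$; see [7], Chapter 13.

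Let $E_k$ be the space of continuous functions that vanish at $0$ and $1$ and are linear between the points $i2^{-k}$. The interpolation $\varphi\in E_k$ of the bridge $W^2_t-tW^2_1$ is a nondegenerate Gaussian vector. It is independent of $W^2-\varphi$ and of the other coordinates. Condition on these.

Then $G$ is an affine function of $\varphi$, and $S_{0,1}$ is a polynomial in $\varphi$. Their derivatives in a direction $\psi\in E_k$ are

$$\int_0^1\ell_s\psi'(s)\,ds\qquad\text{and}\qquad S_{0,1}\int_0^1\Theta(s)\psi'(s)\,ds,\qquad\text{where }\Theta(s)=S_{s,1}^{-1}\mathbf wS_{s,1}-\mathbf w.$$

The statements about $S_{0,1}$ hold for every finer interpolation, because $\int_0^1\psi'=0$. They pass to the limit because polynomials of bounded degree that converge almost everywhere converge coefficientwise.

Outside a null set of $\varphi$, the polynomial has locally constant rank. By assumption $G$ is almost everywhere a function of it. The rank theorem and Fubini's theorem then show that $G$ is locally constant on its fibers. So, almost surely, for every $\psi\in\bigcup_kE_k$,

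$$\int_0^1\Theta\psi'\,ds=0\quad\Longrightarrow\quad\int_0^1\ell\psi'\,ds=0.$$

A linear functional that vanishes on the common kernel of finitely many others is a linear combination of them. The functions $\psi'$ are dense among the functions of mean zero in $L^2$. Hence there is a random linear form $\Lambda$ such that

$$\ell_s-\ell_1=\Lambda(\Theta(s)),\qquad0\le s\le1. \tag{27}$$

Let $\mathcal V_\varepsilon$ be the linear span of $\{\Theta(s):1-\varepsilon\le s\le1\}$. Brownian scaling acts on the tensor algebra by an automorphism that multiplies each letter by a constant. So the law of $\dim\mathcal V_\varepsilon$ does not depend on $\varepsilon$. These spaces increase with $\varepsilon$, and therefore $\mathcal V_\varepsilon=\mathcal V_1$ for all $\varepsilon>0$, almost surely.

Almost surely $y+W_1^1+\ell_1>0$, so $\ell$ is constant near time $1$. By (27), $\Lambda$ vanishes on some $\mathcal V_\varepsilon$, and hence on $\mathcal V_1$. Thus $\ell_1=\ell_0=0$ almost surely. This is impossible, since $W^1$ goes below $-y$ with positive probability. □
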